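\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathcal R}
\newcommand{\Sch}{\mathcal S}

\begin{document}

\title[Hypoelliptic Hardy-Sobolev inequalities]
{A short proof of the hypoelliptic Hardy-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the Hardy-Sobolev inequality of
Ruzhansky and Yessirkegenov for positive Rockland operators on graded Lie
groups. One argument covers all admissible indices, including the Hardy and
the Sobolev endpoints. We pass to the dilation invariant measure and cut a
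double integral in two according to which of two functions is larger.
Chebyshev's inequality then bounds both halves. The Hardy-Littlewood-Sobolev
inequality is not assumed, and no interpolation theorem, maximal function,
rearrangement, dyadic decomposition or weighted Hardy inequality is used. The
same argument gives the full Stein-Weiss inequality on homogeneous groups,
and the critical Hardy inequality with a logarithmic weight follows in a few
lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{SEC:intro}

The aim of this paper is to show that the Hardy-Sobolev inequality for
homogeneous hypoelliptic operators, the main theorem of Ruzhansky and
Yessirkegenov \cite{RY}, needs very little beyond the decay of the heat
kernel. We first list the inequalities to be proved, and then compare the
proof with the earlier ones. Statements of \cite{RY} are numbered as in the
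arXiv version of May 2018.

\subsection{Hardy-Sobolev inequalities on graded groups}

Consider a graded Lie group $\G$ with homogeneous dimension $Q$, any
homogeneous quasi-norm $|\cdot|$ on it, and a positive Rockland operator $\R$
of degree $\nu$. These notions are recalled in Section \ref{SEC:prelim}.
Throughout, $p'=p/(p-1)$. We prove the following.

\begin{itemize}
\item ({\bf Hardy-Sobolev inequality}, \cite[Theorem 5.1]{RY}) Suppose that
\begin{equation}\label{indices}
1<p\leq q<\infty,\quad 0<a<\frac Qp,\quad 0\leq b<Q,\quad
a=\frac Qp-\frac{Q-b}{q}.
\end{equation}
Then every $f\in\dot L^p_a(\G)$ satisfies
\begin{equation}\label{HS_intro}
\big\||x|^{-b/q}f\big\|_{L^q(\G)}\leq C\|\R^{a/\nu}f\|_{L^p(\G)}.
\end{equation}
\item ({\bf Critical Hardy inequality}, \cite[Theorem 5.6]{RY} when $p<q$)
Suppose that $1<p\leq q<(r-1)p'<\infty$. Then every $f\in L^p_{Q/p}(\G)$
satisfies
\begin{equation}\label{crit_intro}
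\left\|\frac{f}{\big(\log(e+1/|x|)\big)^{r/q}|x|^{Q/q}}\right\|_{L^q(\G)}
\leq C\|f\|_{L^p_{Q/p}(\G)}.
\end{equation}
\end{itemize}

The endpoint $q=p$ of \eqref{HS_intro} contains the Hardy and Rellich
inequalities; for sub-Laplacians see Ciatti, Cowling and Ricci \cite{CCR}.
The other endpoint, $b=0$, is the Sobolev embedding of Fischer and Ruzhansky
\cite[Proposition 4.4.13]{FR}. The Trudinger-Moser inequalities of \cite{RY}
and their equivalent forms do not depend on \eqref{HS_intro}, and we do not
discuss them.

\subsection{Integral inequalities on homogeneous groups}

As in \cite{RY}, the heat kernel reduces \eqref{HS_intro} to an estimate for
convolution with $|x|^{a-Q}$, which makes sense on every homogeneous group.
This estimate carries the difficulty. Our argument is symmetric in the two
variables, so a second weight costs nothing, and we obtain the following.

\begin{itemize}
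\item ({\bf Stein-Weiss inequality}) Suppose that $1<p\leq q<\infty$ and
\begin{equation}\label{SW_indices}
0<\lambda<Q,\quad \alpha<\frac Qq,\quad \beta<\frac Q{p'},\quad
\alpha+\beta\geq0,\quad \alpha+\beta+\lambda=\frac Qq+\frac Q{p'}.
\end{equation}
Then every measurable $f\geq0$ satisfies
\begin{equation}\label{SW_intro}
\big\||x|^{-\alpha}(f*|\cdot|^{-\lambda})\big\|_{L^q(\G)}
\leq C\big\||x|^{\beta}f\big\|_{L^p(\G)}.
\end{equation}
\end{itemize}

This is due to Stein and Weiss \cite{SW} on $\mathbb R^n$, and to Kassymov,
Ruzhansky and Suragan \cite{KRS} on homogeneous groups. The case $\beta=0$ is
the integral Hardy inequality \cite[Theorem 3.5]{RY}, and the case
$\alpha=\beta=0$ is the Hardy-Littlewood-Sobolev inequality.

\subsection{Earlier proofs and the present approach}

The proof in \cite{RY} begins by characterising the pairs of weights for two
Hardy operators. The convolution is then divided into three regions. Two are
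handled by this characterisation, and the third by a dyadic decomposition and
Young's inequality. The last step needs $b>0$, since for $b=0$ it involves
the integral of $|x|^{-Q}$ near the origin. A shorter route, given in
\cite[Remarks 3.6 and 5.5]{RY}, treats $q=p$ by Schur's test and then quotes
the Sobolev embedding. In \cite{KRS} the Hardy-Littlewood-Sobolev inequality
is obtained from the Marcinkiewicz theorem and then combined with the three
regions. One can also deduce \eqref{HS_intro} from O'Neil's convolution and
product theorems in Lorentz spaces \cite{ON}. Thus, to cover the full range,
each of these routes needs the Hardy-Littlewood-Sobolev inequality, or a
stronger result, as a separate ingredient. That inequality is usually proved
by interpolation, by the maximal theorem as in Hedberg \cite{Hed}, or by a
threefold layer cake expansion as in Lieb and Loss \cite[Section 4.3]{LL}.

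Here the whole of \eqref{SW_intro} follows from two short lemmas, with no
case distinction in the indices. Lemma \ref{LEM:test} says that it is enough
to integrate a kernel over sets, and Lemma \ref{LEM:kernel} carries out this
integration for the measure $|x|^{-Q}dx$.

Several ideas are borrowed. On $\mathbb R^n$, the dilation invariant measure
was used for \eqref{SW_intro} by Beckner \cite{Bec}, by De N\'apoli,
Drelichman and Dur\'an \cite{DDD}, and by D'Ancona and Luc\`a \cite{DL}.
These authors arrive at a convolution on the multiplicative group and quote
Young's inequality or its weak type refinement. The one-dimensional proof in
\cite[Section 3]{DDD} is the closest to ours. The boundedness asserted in
Lemma \ref{LEM:test} is classical too: it is Schur's test when $p=q$, and the
theorem on weak type kernels, normally proved by interpolation, when $p<q$
(see \cite[Lemma 15.3]{FS74} and \cite[Theorems 6.18 and 6.36]{Fol}).
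Finally, Lieb and Loss split their integral over levels along the same curve
that we use.

What we add is the following simplification. If the splitting is applied at
the outset to the values of the functions, then in each half only one
function has to be expanded, Chebyshev's inequality suffices, and the
argument remains valid at $p=q$. Moreover, its hypothesis can be checked for
all indices at once from the quasi-triangle inequality.

Section \ref{SEC:prelim} lists the standard facts that we use and derives the
pointwise bound by Riesz and Bessel potentials. Section \ref{SEC:int} contains
the proof of \eqref{SW_intro} and of a critical counterpart. In Section
\ref{SEC:graded} we deduce \eqref{HS_intro} and \eqref{crit_intro}.

\section{Preliminaries}
\label{SEC:prelim}

Our references are \cite[Chapters 1 and 4]{FS} and \cite[Chapters 3 and
4]{FR}. The letter $C$ denotes constants that depend only on the group, the
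quasi-norm, the operator and the indices.

A {\em homogeneous group} $\G$ is a Lie group structure on $\mathbb R^n$ for
which the dilations $x\mapsto\rho x=(\rho^{\nu_1}x_1,\dots,\rho^{\nu_n}x_n)$,
$\rho>0$, are automorphisms. Here all $\nu_j>0$, and $Q=\nu_1+\dots+\nu_n$ is
the homogeneous dimension. Lebesgue measure is invariant under translations
and inversion, and dilation by $\rho$ multiplies it by $\rho^Q$. We write
$(f*g)(x)=\int_\G f(y)g(y^{-1}x)\,dy$.

A {\em homogeneous quasi-norm} is a continuous function
$|\cdot|:\G\to[0,\infty)$ that vanishes only at $0$ and satisfies
$|x^{-1}|=|x|$ and $|\rho x|=\rho|x|$. There are constants $C_0\geq1$ and
$c_0>0$ such that
\begin{equation}\label{triangle}
|xy|\leq C_0(|x|+|y|)
\end{equation}
for all $x,y\in\G$, and
\begin{equation}\label{polar}
\int_\G\varphi(|y^{-1}x|)\,dy=c_0\int_0^\infty\varphi(\rho)\rho^{Q-1}d\rho
\end{equation}
for all $x\in\G$ and all Borel functions $\varphi\geq0$.

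The group is {\em graded} if its dilations come from a gradation
$\mathfrak g=\bigoplus_{j\geq1}\mathfrak g_j$ of its Lie algebra. A {\em
positive Rockland operator} of degree $\nu>0$ is a positive, left-invariant,
hypoelliptic differential operator $\R$ that is homogeneous of degree $\nu$.
We use the same letter for its self-adjoint extension to $L^2(\G)$. By
\cite[Theorem 4.2.7]{FR}, we have $e^{-t\R}g=g*h_t$, where
$h_t(x)=t^{-Q/\nu}h_1(t^{-1/\nu}x)$ and $h_1$ lies in the Schwartz space
$\Sch(\G)$. In particular,
\begin{equation}\label{heat}
|h_t(x)|\leq C(t^{1/\nu}+|x|)^{-Q}.
\end{equation}

Let $a>0$ and $1<p<\infty$. For $f\in\Sch(\G)$, the functions $\R^{a/\nu}f$
and $(I+\R)^{a/\nu}f$ given by the spectral theorem belong to $L^p(\G)$. The
Sobolev spaces $\dot L^p_a(\G)$ and $L^p_a(\G)$ are the completions of
$\Sch(\G)$ in the norms $\|\R^{a/\nu}f\|_{L^p(\G)}$ and
$\|(I+\R)^{a/\nu}f\|_{L^p(\G)}$, respectively; see \cite[Sections 4.3 and
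4.4]{FR}.

The next lemma is standard. We include its proof to make clear that no
embedding theorem enters through it.

\begin{lem}\label{LEM:pot}
If $0<a<Q$ and $f\in\Sch(\G)$, then almost everywhere
\begin{align}
|f|&\leq C\,|\R^{a/\nu}f|*|\cdot|^{a-Q},\label{Riesz}\\
|f|&\leq C\,|(I+\R)^{a/\nu}f|*\min\big(|\cdot|^{a-Q},|\cdot|^{-Q}\big).
\label{Bessel}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:pot}]
The operator $\R$ is injective on $L^2(\G)$. Indeed, $\R w=0$ gives
$w=w*h_t$, so that $\|w\|_{L^\infty}\leq\|w\|_{L^2}\|h_t\|_{L^2}\to0$ as
$t\to\infty$.

Put $s=a/\nu$ and $g=(\kappa I+\R)^sf$, where $\kappa\in\{0,1\}$. For each
$\xi>0$, the quantity $\Gamma(s)^{-1}\int_0^Nt^{s-1}\xi^se^{-t\xi}dt$
increases to $1$ as $N\to\infty$. Hence, by the spectral theorem,
$$
f=\lim_{N\to\infty}\frac1{\Gamma(s)}\int_0^Nt^{s-1}e^{-\kappa t}(g*h_t)\,dt
\quad\text{in }L^2(\G).
$$
Passing to an almost everywhere convergent subsequence and using
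\eqref{heat}, we get $|f|\leq C|g|*K_\kappa$, where
$$
K_\kappa(x)=\int_0^\infty\frac{t^{s-1}e^{-\kappa t}\,dt}{(t^{1/\nu}+|x|)^{Q}}
\leq\nu|x|^{a-Q}\int_0^\infty\frac{\rho^{a-1}d\rho}{(1+\rho)^{Q}}
=C|x|^{a-Q}.
$$
Dropping $t^{1/\nu}$ from the denominator also gives
$K_1(x)\leq\Gamma(s)|x|^{-Q}$.
\end{proof}

\section{Weighted integral inequalities on homogeneous groups}
\label{SEC:int}

In this section $\G$ is any homogeneous group, $Q$ is its homogeneous
dimension, and $|\cdot|$ is any homogeneous quasi-norm on it.

\begin{thm}\label{THM:SW}
Suppose that $1<p\leq q<\infty$ and that $\lambda,\alpha,\beta$ satisfy
\eqref{SW_indices}. Then, for all measurable $f\geq0$,
\begin{equation}\label{SW}
\big\||x|^{-\alpha}(f*|\cdot|^{-\lambda})\big\|_{L^q(\G)}
\leq C\big\||x|^{\beta}f\big\|_{L^p(\G)}.
\end{equation}
\end{thm}

Under \eqref{indices}, the numbers $\lambda=Q-a$, $\alpha=b/q$ and $\beta=0$
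satisfy \eqref{SW_indices}. So Theorem \ref{THM:SW} contains the integral
Hardy inequality \cite[Theorem 3.5]{RY}:

\begin{cor}\label{COR:int}
Assume \eqref{indices}, and let $T$ be a measurable function with
$|T(x)|\leq M|x|^{a-Q}$. Then, for all $f\in L^p(\G)$,
\begin{equation}\label{intHardy}
\big\||x|^{-b/q}(f*T)\big\|_{L^q(\G)}\leq CM\|f\|_{L^p(\G)}.
\end{equation}
\end{cor}

We prove Theorem \ref{THM:SW} after two lemmas. The first involves no
geometry.

\begin{lem}\label{LEM:test}
Let $(X,\mu)$ be a $\sigma$-finite measure space and let
$k:X\times X\to[0,\infty]$ be measurable. Let $1<p\leq q<\infty$ and
$\delta=1/p-1/q$. Suppose that
\begin{equation}\label{test}
\int_Ek(z,y)\,d\mu(y)\leq A\mu(E)^\delta
\quad\text{and}\quad
\int_Ek(x,z)\,d\mu(x)\leq A\mu(E)^\delta
\end{equation}
whenever $z\in X$ and $0<\mu(E)<\infty$. Then, for all non-negative
$u\in L^p(\mu)$ and $v\in L^{q'}(\mu)$,
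\begin{equation}\label{bilinear}
\int_X\int_Xk(x,y)u(y)v(x)\,d\mu(y)\,d\mu(x)
\leq A\left(\frac qp+\frac{p'}{q'}\right)\|u\|_{L^p(\mu)}\|v\|_{L^{q'}(\mu)}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:test}]
We may assume that both norms equal $1$. Then $\mu\{u>t\}\leq t^{-p}$ by
Chebyshev's inequality. Writing $u(y)=\int_0^{u(y)}dt$ and noting that
$1-p\delta=p/q$, we obtain for all $x\in X$ and $s\geq0$
\begin{align*}
\int_{\{u\leq s\}}k(x,y)u(y)\,d\mu(y)
&\leq\int_0^s\int_{\{u>t\}}k(x,y)\,d\mu(y)\,dt\\
&\leq A\int_0^st^{-p\delta}dt=A\,\frac qp\,s^{p/q}.
\end{align*}
Take $s=v(x)^{q'/p}$, multiply by $v(x)$ and integrate in $x$. Since
$1+q'/q=q'$, the region $u(y)^p\leq v(x)^{q'}$ contributes at most $Aq/p$ to
the double integral.

We also have $\delta=1/q'-1/p'$. So the same argument, with $(v,q',p')$ in
place of $(u,p,q)$ and the variables exchanged, shows that the region
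$v(x)^{q'}\leq u(y)^p$ contributes at most $Ap'/q'$.
\end{proof}

From now on $X=\G\setminus\{0\}$ and $d\mu(x)=|x|^{-Q}dx$.

\begin{lem}\label{LEM:kernel}
Let $\sigma,\tau>0$ with $\lambda:=\sigma+\tau<Q$, and put
\begin{equation}\label{kernel}
k(x,y)=\frac{|x|^\sigma|y|^\tau}{|y^{-1}x|^{\lambda}}.
\end{equation}
Then, for all $x\in X$ and all measurable $E\subset X$,
\begin{equation}\label{kernel_est}
\int_Ek(x,y)\,d\mu(y)\leq C\min(1,\mu(E))^{1-\lambda/Q}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{LEM:kernel}]
Since $k(\rho x,\rho y)=k(x,y)$ and $\mu(\rho E)=\mu(E)$, we may assume that
$|x|=1$. We may also assume that $m:=\min(1,\mu(E))$ is positive. Put
$\varepsilon=m^{1/Q}/(2C_0)$. By \eqref{triangle},
$$
1\leq C_0(|y|+|y^{-1}x|)\quad\text{and}\quad|y|\leq C_0(1+|y^{-1}x|).
$$

If $|y^{-1}x|<\varepsilon$, then $1/(2C_0)\leq|y|\leq2C_0$, so that
$k(x,y)|y|^{-Q}\leq C|y^{-1}x|^{-\lambda}$. By \eqref{polar}, these $y$
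contribute at most $C\varepsilon^{Q-\lambda}$ to the integral.

If $|y^{-1}x|\geq\varepsilon$, then $1+|y|\leq3C_0|y^{-1}x|/\varepsilon$, so
that
$$
k(x,y)\leq C\varepsilon^{-\lambda}\phi(y),\qquad
\phi(y):=\frac{|y|^\tau}{(1+|y|)^{\lambda}}.
$$
As $0<\tau<\lambda$, we have $\phi\leq1$ and, by \eqref{polar},
$\phi\in L^1(\mu)$. Hence $\int_E\phi\,d\mu\leq Cm$. Altogether,
\[
\int_Ek(x,y)\,d\mu(y)
\leq C\big(\varepsilon^{Q-\lambda}+\varepsilon^{-\lambda}m\big)
\leq Cm^{1-\lambda/Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:SW}]
Let $k$ be the kernel \eqref{kernel} with $\sigma=Q/q-\alpha$ and
$\tau=Q/p'-\beta$, and let $\delta=1/p-1/q$. By \eqref{SW_indices}, we have
$\sigma,\tau>0$, $\sigma+\tau=\lambda<Q$ and
$$
1-\frac\lambda Q=\delta+\frac{\alpha+\beta}{Q}\geq\delta\geq0.
$$
Thus $\min(1,\mu(E))^{1-\lambda/Q}\leq\mu(E)^\delta$, and Lemma
\ref{LEM:kernel} gives the first condition in \eqref{test}. It gives the
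second as well, because exchanging $x$ and $y$ in \eqref{kernel} only
exchanges $\sigma$ and $\tau$.

We may assume that the right-hand side of \eqref{SW} is finite. For
$0\leq g\in L^{q'}(\G)$, apply Lemma \ref{LEM:test} to
$u(y)=|y|^{\beta+Q/p}f(y)$ and $v(x)=|x|^{Q/q'}g(x)$. Then \eqref{bilinear}
reads
$$
\int_\G\int_\G\frac{f(y)g(x)}{|x|^\alpha|y^{-1}x|^\lambda}\,dy\,dx
\leq C\big\||x|^\beta f\big\|_{L^p(\G)}\|g\|_{L^{q'}(\G)},
$$
which is \eqref{SW} by duality.
\end{proof}

We turn to the critical case, which is not needed for \eqref{HS_intro}. For
$p<q$ it is \cite[Theorem 3.7]{RY}, where it has a separate proof. It can in
fact be deduced from the subcritical case.

\begin{thm}\label{THM:crit_int}
Suppose that $1<p\leq q<(r-1)p'<\infty$, and write $\ell(x)=\log(e+1/|x|)$.
Let $T$ be a measurable function with
$|T(x)|\leq M\min(|x|^{-Q/p'},|x|^{-Q})$. Then, for all $f\in L^p(\G)$,
\begin{equation}\label{crit_int}
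\big\|\ell^{-r/q}|x|^{-Q/q}(f*T)\big\|_{L^q(\G)}\leq CM\|f\|_{L^p(\G)}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{THM:crit_int}]
We may assume that $M=\|f\|_{L^p(\G)}=1$. Write $|f|*|T|=J_1+J_2$, where
$J_1(x)$ is the integral over $|y^{-1}x|<|x|$ and $J_2(x)$ is the rest.

The numbers $a=Q/p-Q/(2q)$ and $b=Q/2$ satisfy \eqref{indices}, and
$|T(z)|\leq|x|^{Q/(2q)}|z|^{a-Q}$ when $|z|<|x|$. Therefore
$$
|x|^{-Q/q}J_1(x)\leq|x|^{-b/q}\big(|f|*|\cdot|^{a-Q}\big)(x).
$$
Since $\ell\geq1$ and $r>0$, Corollary \ref{COR:int} gives the required bound
for $J_1$.

By H\"older's inequality and \eqref{polar},
$$
J_2(x)\leq\left(\int_{|z|\geq|x|}|T(z)|^{p'}dz\right)^{1/p'}\leq
\begin{cases}
C\ell(x)^{1/p'},&|x|\leq1,\\
C|x|^{-Q/p},&|x|>1.
\end{cases}
$$
Consequently,
$$
\int_\G\frac{J_2(x)^q}{\ell(x)^r|x|^Q}\,dx\leq
C\int_0^1\big(\log(e+1/\rho)\big)^{q/p'-r}\,\frac{d\rho}\rho
+C\int_1^\infty\rho^{-Qq/p}\,\frac{d\rho}\rho,
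$$
and this is finite because $r-q/p'>1$.
\end{proof}

\section{Hypoelliptic Hardy-Sobolev and critical Hardy inequalities}
\label{SEC:graded}

In this section we return to differential operators, starting with the main
theorem, \cite[Theorem 5.1]{RY}.

\begin{thm}\label{THM:main}
Suppose that $\R$ is a positive Rockland operator of degree $\nu$ on a graded
Lie group $\G$ with homogeneous dimension $Q$, and fix any homogeneous
quasi-norm $|\cdot|$. If $p,q,a,b$ satisfy \eqref{indices}, then, for all
$f\in\dot L^p_a(\G)$,
\begin{equation}\label{HS}
\big\||x|^{-b/q}f\big\|_{L^q(\G)}\leq C\|\R^{a/\nu}f\|_{L^p(\G)}.
\end{equation}
\end{thm}

\begin{rem}
Both endpoints are included. For $b=0$ we get the Sobolev inequality. For
$q=p$ the weight is $|x|^{-a}$, and $a=1$ and $a=2$ give the Hardy and the
Rellich inequalities. The uncertainty principle and the
Caffarelli-Kohn-Nirenberg inequalities of \cite[Corollary 5.7 and Theorem
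5.9]{RY} are derived there from \eqref{HS} by H\"older's inequality alone.
\end{rem}

\begin{proof}[Proof of Theorem \ref{THM:main}]
For $f\in\Sch(\G)$, combine \eqref{Riesz} with Corollary \ref{COR:int},
applied to the function $|\R^{a/\nu}f|$ and the kernel $T=|\cdot|^{a-Q}$.

In general, choose $f_j\in\Sch(\G)$ converging to $f$ in $\dot L^p_a(\G)$. By
the case just proved, $(f_j)$ converges in $L^q(\G,|x|^{-b}dx)$. It then also
converges in $\Sch'(\G)$, because $|x|^{b/q}\psi\in L^{q'}(\G)$ for
$\psi\in\Sch(\G)$. Its limit is therefore the distribution that represents
$f$, and \eqref{HS} follows on letting $j\to\infty$.
\end{proof}

In the same way we recover \cite[Theorem 5.6]{RY}, together with the case
$q=p$.

\begin{thm}\label{THM:crit}
Let $\G$, $\R$ and $|\cdot|$ be as in Theorem \ref{THM:main}. If
$1<p\leq q<(r-1)p'<\infty$, then \eqref{crit_intro} holds for all
$f\in L^p_{Q/p}(\G)$.
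\end{thm}

\begin{proof}[Proof of Theorem \ref{THM:crit}]
For $f\in\Sch(\G)$, combine \eqref{Bessel} for $a=Q/p$ with Theorem
\ref{THM:crit_int}. In general, choose $f_j\in\Sch(\G)$ converging to $f$ in
$L^p_{Q/p}(\G)$, and hence in $L^p(\G)$. A subsequence converges almost
everywhere, and Fatou's lemma gives \eqref{crit_intro}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bec} W.~Beckner.
Pitt's inequality with sharp convolution estimates.
{\em Proc. Amer. Math. Soc.}, 136:1871--1885, 2008. arXiv:math/0612486.

\bibitem{CCR} P.~Ciatti, M.~G.~Cowling and F.~Ricci.
Hardy and uncertainty inequalities on stratified Lie groups.
{\em Adv. Math.}, 277:365--387, 2015.

\bibitem{DL} P.~D'Ancona and R.~Luc\`a.
Stein-Weiss and Caffarelli-Kohn-Nirenberg inequalities with angular
integrability.
{\em J. Math. Anal. Appl.}, 388:1061--1079, 2012. arXiv:1105.5930.

\bibitem{DDD} P.~L.~De N\'apoli, I.~Drelichman and R.~G.~Dur\'an.
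On weighted inequalities for fractional integrals of radial functions.
{\em Illinois J. Math.}, 55:575--587, 2011. arXiv:0910.5508.

\bibitem{FR} V.~Fischer and M.~Ruzhansky.
{\em Quantization on nilpotent Lie groups}.
Progress in Mathematics 314, Birkh\"auser, 2016.

\bibitem{Fol} G.~B.~Folland.
{\em Real analysis: modern techniques and their applications}.
Second edition, Wiley, 1999.

\bibitem{FS74} G.~B.~Folland and E.~M.~Stein.
Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg
group.
{\em Comm. Pure Appl. Math.}, 27:429--522, 1974.

\bibitem{FS} G.~B.~Folland and E.~M.~Stein.
{\em Hardy spaces on homogeneous groups}.
Mathematical Notes 28, Princeton University Press, 1982.

\bibitem{Hed} L.~I.~Hedberg.
On certain convolution inequalities.
{\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{KRS} A.~Kassymov, M.~Ruzhansky and D.~Suragan.
Hardy-Littlewood-Sobolev and Stein-Weiss inequalities on homogeneous Lie
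groups.
{\em Integral Transforms Spec. Funct.}, 30:643--655, 2019. arXiv:1810.11439.

\bibitem{LL} E.~H.~Lieb and M.~Loss.
{\em Analysis}.
Second edition, Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{ON} R.~O'Neil.
Convolution operators and $L(p,q)$ spaces.
{\em Duke Math. J.}, 30:129--142, 1963.

\bibitem{RY} M.~Ruzhansky and N.~Yessirkegenov.
Hypoelliptic functional inequalities.
arXiv:1805.01064, 2018.

\bibitem{SW} E.~M.~Stein and G.~Weiss.
Fractional integrals on $n$-dimensional Euclidean space.
{\em J. Math. Mech.}, 7:503--514, 1958.

\end{thebibliography}

\end{document}
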